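# Diffeological étale spaces beyond orbifolds: rigidity and an independence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahmadi proved that a diffeological étale space over an orbifold is an orbifold. We show that diffeological étale maps are local diffeomorphisms over a much larger class of spaces, including the orbit spaces of proper Lie groupoids and of real algebraic actions. We then treat infinite dimensions. Ahmadi's theorem extends to Fréchet orbifolds when the total space is locally Hausdorff. Without that hypothesis it is false for every nonseparable model space. For ℓ² it is false under the continuum hypothesis and true under the proper forcing axiom, and its truth is equiconsistent with a weakly compact cardinal. We also show that the theorem fails for quasifolds.

## 1. Introduction

Topological terms refer to the D-topology. Manifolds and orbifolds are defined by local models and need not be Hausdorff. As usual, the base of a Lie groupoid or group action is Hausdorff.

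A smooth map π: E → X of diffeological spaces is *diffeological étale*, or **d-étale**, if its pullback along every plot is a local diffeomorphism. By [A, Proposition A], this is equivalent to the following property:

> For every plot P: U → X, every r ∈ U and every ξ ∈ π⁻¹(P(r)), there is a unique germ at r of a plot P̃ with πP̃ = P and P̃(r) = ξ.

Such a map need not be a local diffeomorphism. An example is the projection of ℝ onto an irrational torus.

### Previous results

Ahmadi [A, §5] proved two results.

* A d-étale map into a finite-dimensional manifold is a local diffeomorphism.
* A d-étale space over a finite-dimensional orbifold is an orbifold. This is the main theorem of [A].

Villatoro [V] and Miyamoto [M] later developed the related theory of quasi-étale charts, and [M] identifies Ahmadi's étale manifolds with Barre's Q-manifolds. To my knowledge, the two results above remain the best available on the structure of all d-étale spaces over a given base.

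### New results

Call X **rigid** if every d-étale map into X is a local diffeomorphism. A d-étale space over a rigid space X has the same local models as X, so rigidity is stronger than the conclusion of Ahmadi's theorem.

**Theorem A.** *The following spaces are rigid, as is every space locally diffeomorphic to them:*

1. *finite-dimensional orbifolds, with or without corners;*
2. *orbit spaces of proper Lie groupoids;*
3. *orbit spaces of Lie groupoids or group actions on a real-analytic manifold M whose orbit relation is subanalytic in M × M. This includes all real algebraic actions on nonsingular varieties, proper or not.*

*Over a rigid space X, the category of d-étale spaces is equivalent to the category of sheaves of sets on the topological space X.*

For orbifolds without corners, rigidity can also be extracted from the charts constructed in Ahmadi's proof.

Let F be a Fréchet space, with its usual smooth maps as plots. An *F-orbifold* is a space locally diffeomorphic to quotients U/Γ, where Γ ⊂ GL(F) is finite and U ⊂ F is open and invariant.

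**Theorem B.** *Let X be a Fréchet orbifold, or the orbit space of a proper action of a Fréchet Lie group on a Fréchet manifold. Every d-étale map E → X with E locally Hausdorff is a local diffeomorphism. In particular, a smooth map between Fréchet manifolds is a local diffeomorphism if and only if it uniquely lifts germs of plots.*

The next theorem determines when the separation hypothesis can be dropped. Here 𝔟 is the unbounding number and □(κ) is Todorčević's square principle.

**Theorem C.** *Let F be an infinite-dimensional Fréchet space and X a nonempty F-orbifold. The statement*

(∗) *every d-étale space over X is an F-orbifold*

*is equivalent to the rigidity of F. Moreover:*

1. *If F is nonseparable, then (∗) is false.*
2. *If 𝔟 = ℵ₁ (for example under CH), or if □(𝔟) holds, then (∗) is false.*
3. *If F is separable and the proper forcing axiom PFA holds, then (∗) is true.*
4. *ZFC + "(∗) holds for X = ℓ²" is equiconsistent with ZFC + "there is a weakly compact cardinal".*

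Two natural finite-dimensional extensions fail.

**Theorem D.**

1. *Over every irrational torus there is a d-étale space that is not a quasifold. Thus Ahmadi's theorem does not extend to quasifolds.*
2. *There is an étale Lie groupoid on ℝ with Hausdorff orbit space X such that ℝ → X is d-étale but not locally injective. Thus properness in Theorem A(2) cannot be replaced by Hausdorffness of the orbit space.*

## 2. Lifting lemmas

All lifts are smooth. Pullbacks of d-étale maps, their restrictions to open subsets, and their composites with open inclusions are d-étale. Hence open subsets of rigid spaces are rigid, and a space covered by rigid open subsets is rigid.

**Lemma 1.** *Let π: E → X be d-étale.*

(a) *If f, g: Z → E are smooth and πf = πg, then {f = g} is open. In particular, a lift of a constant map on a connected domain is constant.*

(b) *π is a local diffeomorphism if and only if every point of E lies on a smooth section defined on an open subset of X.*

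*Proof.* For (a), apply uniqueness of germs to each plot of Z. For (b), let σ be a section over an open set O. Then σ(O) is the set where id and σπ agree on π⁻¹(O). It is open by (a), and σ inverts π on it. The converse is clear. ∎

**Lemma 2.** *Let π: E → X be d-étale, H: ℝ × U → X a plot, and r₀ ∈ U. Let ℓ lift H(·, r₀) on an open interval containing [0,1]. Then there are an open interval J ⊃ [0,1], a neighbourhood V of r₀, and a lift H̃ of H on J × V with H̃(·, r₀) = ℓ.*

*Proof.* Near each point (s, r₀) with s ∈ [0,1], there is a lift that agrees with ℓ along r = r₀. So we may cover [0,1] by finitely many bounded open intervals Jᵢ, with such lifts Lᵢ defined near J̄ᵢ × {r₀}. The set {Lᵢ = Lⱼ} is open and contains the compact set (J̄ᵢ ∩ J̄ⱼ) × {r₀}. For small V, the restrictions of the Lᵢ to Jᵢ × V therefore glue. ∎

For the rest of this section, C is a convex subset of a Fréchet space F, with the subset diffeology, and 0 ∈ C. Let ‖·‖₁ ≤ ‖·‖₂ ≤ … be seminorms defining the topology of F. Fix a smooth λ: ℝ → [0,1] with λ(0) = 0 and λ(1) = 1. A *curve* is a smooth map defined on ℝ.

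The next lemma is a variant of the general curve lemma [KrM, 12.2].

**Lemma 3.** *Let cₙ be curves in C with cₙ(0) → 0, and put tⱼ = 4⁻ʲ. There are indices n(1) < n(2) < …, numbers εⱼ > 0, and a curve c in C with c(0) = 0, such that for each j*

$$c(t_j+t)=c_{n(j)}(\varepsilon_j t)\quad\text{for } t \text{ near } 0.$$

*If all cₙ(0) = 0, one can take n(j) = j.*

*Proof.* Choose smooth χⱼ: ℝ → [0,1], supported in (tⱼ/2, 2tⱼ) and equal to 1 near tⱼ. As ε → 0, the curve χⱼ(t)cₙ(ε(t − tⱼ)) converges with all derivatives to χⱼ(t)cₙ(0). Choose first n = n(j) and then ε = εⱼ so that its derivatives of order at most j are bounded by 2⁻ʲ in ‖·‖ⱼ. The sum c of these curves is smooth. It lies in C because the supports are disjoint and C is convex. ∎

Applying this to constant curves, after a translation, gives:

(CS) If yₙ → y in C, there is a curve c in C with c(0) = y such that (c(tⱼ)) is a subsequence of (yₙ).

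In particular, the D-topology of C is the topology induced from F.

Now let π: E → C be d-étale. Call B, B′ ⊂ E **compatible** if any ξ ∈ B and ξ′ ∈ B′ with π(ξ) = π(ξ′) are equal.

**Lemma 4.** *Let P̃ and Q̃ be plots of E with P̃(r₀) = Q̃(u₀). Then P̃(U) and Q̃(V) are compatible for some neighbourhoods U of r₀ and V of u₀.*

*Proof.* Put P = πP̃, Q = πQ̃ and

$$H(s,r,u)=(1-\lambda(s))P(r)+\lambda(s)Q(u).$$

The map H(·, r₀, u₀) has the constant lift P̃(r₀). Lemma 2 extends this to a lift H̃ on J × U × V. After shrinking U and V, uniqueness gives H̃(0,r,u) = P̃(r) and H̃(1,r,u) = Q̃(u). If P(r) = Q(u), then H(·,r,u) is constant, and so is its lift. Hence P̃(r) = Q̃(u). ∎

**Lemma 5.** *Let ξ ∈ π⁻¹(0), and let B ⊂ E be a set on which π is injective. Suppose that, for every curve c in C with c(0) = 0, the lift of c through ξ lies in B near 0. Then σ = (π|B)⁻¹ is defined and smooth on a neighbourhood of 0, and σ(0) = ξ.*

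*Proof.* Call y ∈ C *good* if σc is defined and smooth near 0 for every curve c with c(0) = y. By hypothesis, 0 is good and σ(0) = ξ.

Suppose that points yₙ → 0 are not good, as witnessed by curves cₙ. Take c from Lemma 3. Then σc is defined and smooth near tⱼ for large j, which contradicts the choice of the witnesses. So 0 has an open neighbourhood O consisting of good points.

Let P be a plot of O, let r be in its domain, and let P̃ be the lift through σ(P(r)). Suppose P̃(rₙ) ≠ σP(rₙ) for a sequence rₙ → r. By (CS), there is a curve γ with γ(0) = r through a subsequence of (rₙ). Since P(r) is good, P̃γ and σPγ are both lifts of Pγ near 0. They agree at 0, hence near 0, a contradiction. Thus σP = P̃ near r, and σ is smooth on O. ∎

## 3. Proofs of Theorems A and B

A **convex manifold** is a space locally diffeomorphic to open subsets of closed convex subsets of Fréchet spaces. Fréchet manifolds and manifolds with corners are examples.

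**Proposition 6.** (a) *Finite-dimensional manifolds with corners are rigid.*

(b) *A d-étale map from a locally Hausdorff space to a convex manifold is a local diffeomorphism.*

*Proof.* It suffices to consider a d-étale map π: E → C and to find a local section through a given point ξ over 0.

(a) Here C = [0,∞)ᵏ × ℝᵐ. The plot P(u,v) = (u₁², …, uₖ², v) sends neighbourhoods of 0 to neighbourhoods of 0 in C. Let P̃ be its lift through ξ. By Lemma 4, π is injective on B = P̃(U) for some neighbourhood U of 0.

Let c be a curve with c(0) = 0, and let c̃ be its lift through ξ. Lemma 4 gives a neighbourhood U′ ⊂ U of 0 and η > 0 such that P̃(U′) and c̃((−η,η)) are compatible. For small t we have c(t) ∈ P(U′), and therefore c̃(t) ∈ B. Now apply Lemma 5.

(b) We use the classical method of lifting rays. Replace E by a Hausdorff open neighbourhood of ξ. Let O be the set of y ∈ C for which s ↦ λ(s)y has a lift ℓ near [0,1] with ℓ(0) = ξ. Two such lifts agree on an open and closed subset of [0,1]. So σ(y) = ℓ(1) is well defined, and σ(0) = ξ.

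Let P be a plot with P(r₀) ∈ O. Lemma 2 lifts H(s,r) = λ(s)P(r) to H̃ on J × V, with V connected and H̃(0,r₀) = ξ. By Lemma 1(a), H̃(0,·) = ξ. Hence P(V) ⊂ O and σP = H̃(1,·) on V. So O is open and σ is smooth. ∎

Let M be a convex manifold. Call a smooth surjection q: M → X a **tame quotient** if it has these two properties:

* (Q1) Every germ of a plot of X lifts through every point of the corresponding fibre.
* (Q2) Suppose xₙ → x, yₙ → x and q(xₙ) = q(yₙ). Then there are curves a, b in M with a(0) = b(0) = x and qa = qb, such that (a(tⱼ), b(tⱼ)) is a subsequence of (xₙ, yₙ).

**Proposition 7.** *Let q: M → X be a tame quotient and π: E → X a d-étale map. If the pullback M ×_X E → M is a local diffeomorphism, then so is π.*

*Proof.* Let ξ ∈ E and choose x with q(x) = π(ξ). A local section of the pullback gives an open set V ∋ x and a smooth map L: V → E with πL = q and L(x) = ξ.

After shrinking V, the map L is constant on the fibres of q|V. Otherwise, since M is first countable, there are xₙ, yₙ → x with q(xₙ) = q(yₙ) and L(xₙ) ≠ L(yₙ). Take a and b from (Q2). Then La and Lb lift the same plot and agree at 0. They therefore agree at tⱼ for large j, a contradiction.

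Thus L = σq for a section σ on q(V). By (Q1), a plot P with P(r) ∈ q(V) has the form qP′ near r, where P′ is a plot of V. This shows that q(V) is open and that σP = LP′ is smooth near r. Apply Lemma 1(b). ∎

**Proposition 8.** *The orbit map is a tame quotient in each of these cases:*

(a) *a proper Lie groupoid;*

(b) *a proper action of a Fréchet Lie group, for example a finite group, on a convex manifold;*

(c) *the situation of Theorem A(3).*

*Proof.* For (Q1), take any local lift and move it by a group element or a local bisection. It remains to check (Q2).

In cases (a) and (b), let 𝒢 be the space of arrows, which is a convex manifold. Choose arrows gₙ from xₙ to yₙ. By properness they lie in a compact set, so a subsequence converges to an arrow g from x to x. Apply (CS) in a chart of 𝒢 at g. The source and target of the resulting curve are the required a and b.

In case (c), let R ⊂ M × M be the orbit relation. We use Hironaka's rectilinearization theorem [BM, Theorem 0.2]. It provides finitely many analytic maps ψᵢ: ℝᵈ → M × M and compact sets Kᵢ ⊂ ℝᵈ such that ⋃ψᵢ(Kᵢ) is a neighbourhood of (x,x) and each ψᵢ⁻¹(R) is a union of quadrants. A quadrant is a set obtained by prescribing the sign (+, − or 0) of each coordinate.

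After passing to a subsequence, (xₙ,yₙ) = ψᵢ(wₙ) for a single i, with wₙ → w and all wₙ in one quadrant Q ⊂ ψᵢ⁻¹(R). The set Q ∪ {w} is convex, because Q is convex and relatively open and w lies in its closure. Since ψᵢ(w) = (x,x), the map ψᵢ sends Q ∪ {w} into R. Apply (CS) in Q ∪ {w} and compose with ψᵢ. ∎

The rigidity statements of Theorem A follow from Propositions 6(a), 7 and 8. If E is locally Hausdorff, then so is M ×_X E, because it injects continuously into the topological product M × E. So Theorem B follows from Propositions 6(b), 7 and 8.

For the last assertion of Theorem A, let Y → X be a local homeomorphism. Pulling back the diffeology of X on the sheets gives the unique diffeology on Y that induces its topology and makes the map a local diffeomorphism. A map over X between two such spaces is smooth if and only if it is continuous, since both conditions say that it locally takes sheets to sheets. If X is rigid, every d-étale space over X arises in this way. ∎

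## 4. Rigidity of separable Fréchet spaces

An ideal 𝓘 of countable subsets of a set S, containing all finite subsets, is a *P-ideal* if for any Z₁, Z₂, … ∈ 𝓘 there is Z ∈ 𝓘 with every Zₙ∖Z finite. We use two hypotheses.

**(PID_𝔠)** For every P-ideal 𝓘 on a set S of size at most 𝔠, one of the following holds:

* (P1) Some uncountable W ⊂ S has all its countable subsets in 𝓘.
* (P2) S is a countable union of sets that have no infinite subset in 𝓘.

**(SL)** For any ℵ₁ functions ℕ → ℕ, there are sets Σ(k) of size at most k such that each of these functions f satisfies f(k) ∈ Σ(k) for all large k.

The first is a fragment of the P-ideal dichotomy [AT, T2]. The second is Bartoszyński's characterization of add(null) > ℵ₁, and it follows from MA(ℵ₁) [BJ]. Both are consequences of PFA.

**Lemma 9.** *Assume (SL). Let S be a closed convex subset of a separable Fréchet space, and let W ⊂ S be uncountable. Then there is a curve γ in S such that γ([0,1]) ∩ W is uncountable.*

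*Proof.* Let Θₖ be the set of integer sequences τ of length k with 1 ≤ τ(j) ≤ j. Write τ⁻ for τ without its last term. For nonempty τ, recursively choose smooth functions χ_τ: ℝ → [0,1], supported in (0,1) and equal to 1 on some interval, such that:

* the supports of the χ_τ, τ ∈ Θₖ, are disjoint;
* for k ≥ 2, the function indexed by τ⁻ equals 1 on the support of χ_τ.

Let Mₖ ≥ 1 bound the derivatives of order at most k of all χ_τ with τ ∈ Θₖ₊₁.

We may assume |W| = ℵ₁. For each k ≥ 1, partition S into countably many numbered pieces of ‖·‖ₖ-diameter at most 2⁻ᵏ/Mₖ. Let n_w(k) be the number of the piece containing w. Apply (SL) to the functions n_w, w ∈ W. Then pass to an uncountable subset of W on which both the threshold for "large k" and the values of n_w below that threshold are constant. Now W meets at most k pieces of the k-th partition, for every k. After renumbering, 1 ≤ n_w(k) ≤ k.

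Fix z_∅ ∈ W. For nonempty τ, let z_τ be some w ∈ W for which n_w extends τ. If there is no such w, let z_τ be the point chosen for τ⁻. Then

$$\|z_\tau-z_{\tau^-}\|_k\le 2^{-k}/M_k\qquad(\tau\in\Theta_{k+1},\ k\ge1).$$

So the series

$$\gamma(s)=z_\varnothing+\sum_{k\ge0}\ \sum_{\tau\in\Theta_{k+1}}\chi_\tau(s)\,(z_\tau-z_{\tau^-})$$

converges uniformly with all derivatives.

For fixed s, the τ with χ_τ(s) ≠ 0 form a chain, and χ_τ(s) = 1 for all of them except possibly a last one. Each partial sum therefore lies on a segment between two points of W. Hence γ takes values in S.

For w ∈ W, the supports of the χ_τ, with τ an initial segment of n_w, are nested compact sets. At a common point s the series telescopes, and γ(s) = w. ∎

**Theorem 10.** *Assume (PID_𝔠) and (SL). Then every closed convex subset C of a separable Fréchet space F is rigid. Consequently, every tame quotient of a convex manifold with separable models is rigid.*

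*Proof.* The second assertion follows from the first and Proposition 7. For the first, let π: E → C be d-étale and ξ ∈ E. After a translation, π(ξ) = 0. We construct a set B as in Lemma 5. The use of the dichotomy is modelled on its standard applications to gaps and coherent families [AT, T2].

Let S be the set of curves c in C with c(0) = 0. It is a closed convex subset of the separable Fréchet space C^∞(ℝ,F), so |S| ≤ 𝔠. For each c ∈ S, fix a lift c̃ near 0 with c̃(0) = ξ, and put

$$B_k(c)=\{\tilde c(t): t\in\operatorname{dom}\tilde c,\ |t|<1/k\}.$$

By Lemma 4, for a, b ∈ S there is a least k such that Bₖ(a) and Bₖ(b) are compatible. Call it δ(a,b). Write b ≼ b′ if every Bₖ(b′) contains some Bₘ(b). In that case δ(a,b′) ≤ k implies δ(a,b) ≤ max(k,m), with m independent of a. Consequently:

(†) If b ≼ b′ and δ(·,b) is finite-to-one on a set Z, then so is δ(·,b′).

*Step 1: every countable subset of S has a ≼-upper bound.*

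List the subset as (cⱼ), repeating each element infinitely often. Take c from Lemma 3 with n(j) = j. Since c(tⱼ) = 0, Lemma 4 applied to c̃ and the constant plot ξ shows that c̃(tⱼ) = ξ for large j. For these j, uniqueness gives

$$\tilde c_j(u)=\tilde c(t_j+u/\varepsilon_j)\quad\text{for } u \text{ near } 0.$$

Each element of the subset occurs for arbitrarily large j, and tⱼ → 0. So c is an upper bound.

*Step 2: a P-ideal.*

Let 𝓘 consist of the countable sets Z ⊂ S on which δ(·,b) is finite-to-one for some b ∈ S. By Step 1 and (†), this is an ideal, and any sequence Z₁, Z₂, … ∈ 𝓘 has a common witness b. Put

$$Z=\bigcup_n\{a\in Z_n:\delta(a,b)>n\}.$$

Then δ(·,b) is finite-to-one on Z, and every Zₙ∖Z is finite. So 𝓘 is a P-ideal.

*Step 3: (P1) fails.*

Let W ⊂ S be uncountable and take γ from Lemma 9. Then H(s,t) = γ(s)(t) is a plot of C with H(s,0) = 0. By Lemma 2, it has a lift H̃ near [0,1] × {0} with H̃(s,0) = ξ.

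For each w ∈ W of the form γ(s) with s ∈ [0,1], there is an m such that w̃(t) = H̃(s,t) for |t| < 1/m. There are uncountably many such w, so a single m works on some countably infinite set Z ⊂ W.

Let b ∈ S. Apply Lemma 4 to b̃ and to H̃ at each point (s,0). By compactness of [0,1], there is k ≥ m such that H̃([0,1] × (−1/k,1/k)) is compatible with Bₖ(b). Hence δ(·,b) ≤ k on Z. Since b was arbitrary, Z ∉ 𝓘.

*Step 4: construction of B.*

By (P2), S = ⋃Sₙ, where no Sₙ has an infinite subset in 𝓘. Thus δ(·,b) is bounded on Sₙ for every b. It follows that S is the union of the countably many sets

$$S_{n,k}=\{b\in S_n:\ \delta(a,b)\le k\text{ for all }a\in S_n\}.$$

One of these sets is ≼-cofinal in S. Otherwise, choose for each of them an element of S that is below none of its members. An upper bound of these elements, given by Step 1, would belong to none of the sets.

Fix a cofinal one and put

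$$B=\bigcup_{b\in S_{n,k}}B_k(b).$$

Any two sets in this union, distinct or not, are compatible. So π is injective on B. By cofinality, for every c ∈ S the set B contains some Bₘ(c). Lemma 5 now gives a local section through ξ. ∎

## 5. Non-rigid Fréchet spaces

Let κ be a regular uncountable cardinal and Ω a set of size κ. A subset of Ω is *small* if its size is less than κ. Write f ≈ g if f and g differ at only finitely many points of their common domain.

A **coherent family** φ consists of functions φ_A: A → T, one for each small A ⊂ Ω, such that any two are related by ≈. Here T is a fixed set. The family is **trivial on** Ω′ ⊂ Ω if there is g: Ω′ → T with g ≈ φ_A for all A.

Call an injection z: Ω → F **sparse** if z⁻¹(K) is small for every compact K ⊂ F.

**Lemma 11.** *Suppose F is rigid, z: Ω → F is sparse, and φ is coherent. Then every y ∈ F has a neighbourhood V such that φ is trivial on z⁻¹(V).*

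*Proof.* Identify Ω with z(Ω). For small A, put Y_A = A ∪ (F∖Ω). Extend φ_A to f_A: Y_A → T by one fixed value on F∖Ω. Any two of the functions f_A are related by ≈, and every compact subset of F lies in some Y_A. Call f: Y_A → T *admissible* if f ≈ f_A.

Give E = F × T the diffeology whose plots are locally of the form (P, f∘P), where f is admissible and P is a plot of F with values in the domain of f.

The projection E → F is d-étale. Lifts exist because a plot maps a compact neighbourhood of a given parameter r into some Y_A, and an admissible function may take any prescribed value at P(r). For uniqueness, suppose two admissible functions agree at P(r). They differ on a finite set not containing P(r), and P avoids this set near r.

By rigidity, there is a smooth section v ↦ (v, g(v)) near y. Let (Vₙ) be a decreasing neighbourhood base at y within its domain. We claim that for each A there is n such that

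$$g=f_A\quad\text{on }(Y_A\cap V_n)\setminus\{y\}.$$

Otherwise there are distinct points yₙ → y in Y_A with g(yₙ) ≠ f_A(yₙ). Take a curve c through a subsequence, as in (CS). Near 0 we have g∘c = f∘c for an admissible f. Then f and f_A differ at infinitely many points, which is impossible. This proves the claim.

Suppose now that for each n there is a small Aₙ such that g differs from the function indexed by Aₙ at infinitely many points of Vₙ. The set A = ⋃Aₙ is small, and the claim for this A contradicts coherence. Hence g trivializes φ on Ω ∩ Vₙ for some n. ∎

**Lemma 12.** *Suppose F is rigid and every nonempty open subset of F contains the image of a sparse injection of Ω. If a coherent family is trivial on each of countably many sets covering Ω, then it is trivial on Ω.*

*Proof.* We may assume that the covering sets Ωₙ are disjoint. Choose disjoint nonempty open sets Dₙ ⊂ F such that every neighbourhood of 0 contains all but finitely many of them. Map Ωₙ into Dₙ by the restriction of a sparse injection. The combined map is sparse, because countable unions of small sets are small.

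Lemma 11 at y = 0 shows that the family is trivial on the union of all but finitely many Ωₙ. Combine this trivialization with those on the remaining finitely many sets. ∎

**Theorem 13.** *An infinite-dimensional Fréchet space F is not rigid if it is nonseparable, or if 𝔟 = ℵ₁, or if □(𝔟) holds.*

*Proof.* Put κ = ℵ₁ if F is nonseparable, and κ = 𝔟 otherwise. We first construct sparse injections into any nonempty open set D.

If F is nonseparable, then so is D. Hence D contains ℵ₁ uniformly separated points, and every compact set contains only finitely many of them.

If F is separable, take a closed subset of D with nonempty interior. It is Polish, and it is not σ-compact by the theorems of Baire and Riesz. By Hurewicz's theorem [Ke, 7.10], it contains a closed copy of ℕ^ℕ. In this copy, take a sequence of length 𝔟 that is strictly increasing and unbounded under eventual domination. Compact subsets of ℕ^ℕ are bounded, so each compact subset of F contains fewer than 𝔟 of its terms.

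Now suppose that F is rigid.

*Case κ = ℵ₁.* There are injections e_α: α → ω, for α < ω₁, with e_α ≈ e_β for all α and β. This is the classical construction of an Aronszajn tree [Ku, II.5.9]. Let Ω = ω₁ × ω. For countable A, choose α with A ⊂ α × ω, and let φ_A be the indicator function of the graph of e_α, restricted to A.

This family is coherent. The zero function trivializes it on each ω₁ × {k}. By Lemma 12, some g: Ω → {0,1} trivializes it on Ω.

For each k, the set {β : g(β,k) = 1} meets every countable ordinal in a finite set, so it is finite. Thus g is supported in γ × ω for some γ < ω₁. But for α = γ + ω, the graph of e_α has infinitely many points outside γ × ω. This is a contradiction.

*Case F separable and □(𝔟).* We use the following known consequence of □(κ). There are functions φ_α on the ordinals α < κ such that φ_α ≈ φ_β for all α and β, but no function g on κ satisfies g ≈ φ_α for all α ([Kö, Theorem 3.9]; see also [BL, §3.3]). By restriction, we obtain a coherent family on Ω = κ that is not trivial on Ω.

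Fix a sparse injection. By Lemma 11 and the Lindelöf property of F, this family is trivial on each of countably many sets covering Ω. This contradicts Lemma 12. ∎

## 6. Proof of Theorem C

If F is rigid, then X is rigid by Propositions 7 and 8, so (∗) holds.

Conversely, a neighbourhood of a point with trivial stabilizer gives a nonempty open set O ⊂ X diffeomorphic to an open subset of F. Suppose F is not rigid. Translating and restricting, we obtain a d-étale map E → O that is not a local diffeomorphism. By Proposition 6(b), E is not locally Hausdorff. It is therefore a d-étale space over X that is not an F-orbifold.

Parts (1) and (2) now follow from Theorem 13, and part (3) from Theorem 10.

For part (4), suppose first that ℓ² is rigid. By Theorem 13, 𝔟 > ℵ₁ and □(𝔟) fails. A regular cardinal κ > ℵ₁ at which □(κ) fails is weakly compact in L [T1, (1.10)]. So L has a weakly compact cardinal.

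For the converse, by Theorem 10 it suffices to force (PID_𝔠) and (SL) from a weakly compact cardinal κ. We use the standard lottery and embedding method; see [Cu] for background. We need two known posets.

* If (P2) fails for a P-ideal 𝓘, there is a proper poset Q_𝓘 that adds an injective ω₁-sequence whose proper initial segments have their ranges in 𝓘 ([T2]; see also [Kr, §6]).
* The ccc localization poset adds a sequence Σ as in (SL) that works for all ground-model functions [BJ].

Let ℙ be the following countable support iteration of length κ, with iterands named in V_κ. At non-limit stages, force with the localization poset. At a limit stage α, force with the lottery sum of the trivial poset and posets Q_𝓘, one for each P-ideal 𝓘 on α that fails (P2). (In a lottery sum, the generic filter selects one summand and forces with it.)

Then ℙ is proper and κ-cc, and we may regard it as a subset of V_κ. Let G be generic. In V[G], every ω-sequence in κ and every set of ℵ₁ reals appears at a stage below κ. Hence 𝔠 ≤ κ and (SL) holds.

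Let 𝓘 ∈ V[G] be a P-ideal on κ that fails (P2). It has a name İ ⊂ V_κ. Choose a transitive 𝔐 ≺ H(κ⁺) of size κ containing V_κ, the iteration and İ. Weak compactness gives an elementary embedding j: 𝔐 → 𝔑, with 𝔑 transitive and critical point κ.

The first κ stages of j(ℙ) are ℙ, and İ = j(İ) ∩ V_κ ∈ 𝔑. The models 𝔑[G] ⊂ V[G] have the same ω-sequences in κ. So in 𝔑[G], too, 𝓘 is a P-ideal that fails (P2). Stage κ of j(ℙ) therefore offers a poset Q_𝓘.

Take H generic over V[G] for the remainder of j(ℙ), selecting this summand. The embedding extends to j: 𝔐[G] → 𝔑[G][H]. It fixes ω₁ and every member of 𝓘, so 𝓘 ⊂ j(𝓘). Thus 𝔑[G][H] contains an injective ω₁-sequence whose proper initial segments have their ranges in j(𝓘). By elementarity, 𝔐[G] contains such a sequence for 𝓘. Its range witnesses (P1) in V[G]. Hence (PID_𝔠) holds there. ∎

## 7. Proof of Theorem D

### Part 1

A quasifold is locally diffeomorphic to quotients W/Γ, where Γ is a countable group of affine transformations of ℝᵈ and W is an invariant open set [IP, KaM]. We use a standard fact from that theory:

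> A smooth map f on a connected open set, with f(w) ∈ Γw for all w, is the restriction of an element of Γ.

Indeed, by Baire's theorem f agrees locally with elements of Γ on a dense open set. So its second derivative vanishes, and the fact follows.

Let Λ = ℤ + αℤ with α irrational. Choose open intervals Iₙ and numbers λₙ ∈ Λ such that all the closed intervals Īₙ and Īₙ + λₙ are pairwise disjoint and converge to 0. Let p: ℝ → E be the quotient map that identifies t with t + λₙ for t ∈ Iₙ.

Both p and the induced map E → ℝ/Λ are d-étale. Lifts through prescribed points are obtained by translating lifts to ℝ. For uniqueness, note that two plots of ℝ with the same projection to ℝ/Λ differ by a locally constant function. Since the Iₙ are open, if p identifies their values at one parameter, it does so at all nearby parameters.

Suppose ρ: W → E is a quasifold chart with ρ(w) = p(0). There are smooth germs h and k with

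$$ph=\rho,\quad h(w)=0,\qquad \rho k=p,\quad k(0)=w.$$

Uniqueness of lifts gives hk = id near 0. By the fact above, kh agrees near w with an element of Γ. So k is a local diffeomorphism at 0.

For large n, the map k(t) ↦ k(t + λₙ) on k(Iₙ) preserves Γ-orbits, so it is the restriction of some γ ∈ Γ. By continuity, k(a + λₙ) = γk(a) at an endpoint a of Iₙ. Then p(a + λₙ) = p(a), which is false. So E is not a quasifold. ∎

### Part 2

For x > 0, put

$$h(x)=x+\tfrac14x^2\sin^2(1/x).$$

Then h′ ≥ 3/4, and h is a diffeomorphism of (0,∞). Identifying x with −h(x) for x > 0 defines an étale Lie groupoid on ℝ, with arrow space ℝ ⊔ (0,∞) ⊔ (−∞,0). Its orbit space X is homeomorphic to [0,∞). The orbit map q satisfies (Q1) and is not injective on any neighbourhood of 0. It remains to prove uniqueness of lifts.

Let P and Q be plots of ℝ, defined on a ball about r₀, with qP = qQ and P(r₀) = Q(r₀). If this value is nonzero, then P and Q have the same sign near r₀ and agree there.

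Suppose the value is 0 and P(r₁) ≠ Q(r₁) for some r₁, say with P(r₁) > 0. Note that P and Q have the same zeros. Restrict them to the part of the segment from r₀ to r₁ that starts at the last zero. We obtain smooth functions a, b on [0,1] with a(0) = 0, and with a > 0 and b = −h(a) on (0,1]. So u = −b − a is smooth on [0,1], and

$$u=\tfrac14a^2\sin^2(1/a)\quad\text{on }(0,1].$$

For large j, let sⱼ be the first time at which a = 1/(jπ). Then sⱼ₊₁ < sⱼ and u(sⱼ) = u′(sⱼ) = 0. Between sⱼ₊₁ and sⱼ, the function a takes the value 1/((j + ½)π). Taylor's formula gives

$$\frac{1}{4\pi^2(j+\frac12)^2}\le\frac12\max|u''|\,(s_j-s_{j+1})^2 .$$

Hence Σ(sⱼ − sⱼ₊₁) diverges, which is impossible. So P = Q, and q is d-étale. ∎
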